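\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\KC}{KC}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Hypergraphs of linear uniformity with many Kneser colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kneser coloring of a hypergraph is a coloring of its hyperedges in which disjoint hyperedges receive different colors. We determine the $r$-uniform hypergraphs on $n$ vertices with the most Kneser $k$-colorings when $k$ is large, $\eps n\le r\le(1/2-k^{-1/2})n$, and $n$ is large in terms of $k$ and $\eps$. There are three extremal structures, and the transitions between them occur when $kr/n$ is close to two explicit constants $\la_1\approx1.25$ and $\la_2\approx2.87$. Below $\la_1$, the extremal hypergraph is a union of $\lceil k/3\rceil$ stars, as it is for fixed $r$. Between $\la_1$ and $\la_2$, it is a union of $\lfloor k/2\rfloor$ stars. Above $\la_2$, it consists of all $r$-sets with at least two vertices in a fixed $k$-set. In particular, for every fixed ratio $r/n<1/2$, this solves the Erd\H{o}s--Rothschild problem for intersecting families for all but finitely many numbers of colors.
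\end{abstract}

\maketitle

\section{Introduction}

We study $r$-uniform hypergraphs on $[n]=\{1,\ldots,n\}$, which we identify with their sets of hyperedges. A \emph{$(k,\ell)$-Kneser coloring} of a hypergraph $H$ is a map $\Delta\colon H\to[k]$ such that hyperedges of equal color share at least $\ell$ vertices. Write $\kappa(H,k,\ell)$ for the number of these colorings, and $\KC(n,r,k,\ell)$ for its maximum over all $r$-uniform $H$ on $[n]$. A hypergraph attaining the maximum is \emph{extremal}. We are concerned with the case $\ell=1$, and a \emph{Kneser coloring} will mean a $(k,1)$-Kneser coloring.

Questions of this type go back to Erd\H{o}s and Rothschild~\cite{Er74}, who asked which graphs have the most edge colorings without a monochromatic clique. For two and three colors the answer is the Tur\'an graph, by results of Yuster~\cite{Yu} and of Alon, Balogh, Keevash, and Sudakov~\cite{ABKS}. With more colors this fails, and exact answers are much harder to obtain; see Pikhurko and Staden~\cite{PS}.

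The function $\KC$ was introduced by Hoppen, Kohayakawa, and Lefmann~\cite{HKL} as the counterpart of this problem for the Erd\H{o}s--Ko--Rado Theorem~\cite{EKR}. For $\ell=1$, fixed $r$ and $k$, and large $n$, they proved that the unique extremal hypergraph is a union of $\lceil k/3\rceil$ stars. Clemens, Das, and Tran~\cite{CDT} allowed $r$ to grow with $n$. For many colors, they find the same structure when $n/r$ is large in terms of $k$.

In those ranges the stars hardly overlap, and the problem reduces to maximizing a product of integers with sum $k$. If $r$ is proportional to $n$ and $k$ is large, a typical hyperedge lies in many of the stars, and this reduction is not available. Here we solve the problem in this range. Two kinds of hypergraphs appear in the answer.

\begin{definition}
For positive integers $c,k,r\le n$, let
\[
S_{n,r}(c)=\Big\{A\in\tbinom{[n]}r: |A\cap[c]|\ge1\Big\}
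\quad\text{and}\quad
D_{n,r}(k)=\Big\{A\in\tbinom{[n]}r: |A\cap[k]|\ge2\Big\}.
\]
\end{definition}

\begin{theorem}\label{T1}
There is $k_0$ such that, for all $k\ge k_0$ and $\eps>0$, there is $n_0=n_0(k,\eps)$ with the following property. If $n\ge n_0$ and
\begin{equation}\label{range}
\eps n\le r\le\big(\tfrac12-k^{-1/2}\big)n,
\end{equation}
then every extremal hypergraph for $\KC(n,r,k,1)$ is isomorphic to $S_{n,r}(\lceil k/3\rceil)$, to $S_{n,r}(\lfloor k/2\rfloor)$, or to $D_{n,r}(k)$.
\end{theorem}

All three possibilities occur. To say when, put $g(x)=\log\max\{x,1\}$, with natural logarithms, and let
\[
\Psi_s(\la)=\E\,g\big(s\cdot\Po(\la/s)\big)\qquad(s=1,2,3),
\]
where $\Po(\nu)$ is a Poisson variable with mean $\nu$. We shall see that $\Psi_3=\Psi_2$ has a unique positive solution $\la_1$, that $\Psi_2=\Psi_1$ has a unique positive solution $\la_2$, and that $\la_1<2<\la_2$. Numerically, $\la_1\approx1.25$ and $\la_2\approx2.87$.

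\begin{theorem}\label{T2}
For every $\delta>0$ there is $k_1$ such that, for $k\ge k_1$, $\eps>0$, $n\ge n_0(k,\eps)$ and $r$ as in \eqref{range}, the extremal hypergraph for $\KC(n,r,k,1)$ is unique up to isomorphism. It is
\begin{itemize}
\item[(i)] $S_{n,r}(\lceil k/3\rceil)$ if $kr/n\le\la_1-\delta$;
\item[(ii)] $S_{n,r}(\lfloor k/2\rfloor)$ if $\la_1+\delta\le kr/n\le\la_2-\delta$;
\item[(iii)] $D_{n,r}(k)$ if $kr/n\ge\la_2+\delta$.
\end{itemize}
\end{theorem}

Thus the structure found in~\cite{HKL} ceases to be extremal at $r\sim\la_1n/k$. For any fixed ratio $r/n<1/2$, case (iii) applies to all large $k$. The extremal hypergraph then contains no full star, and we can count its colorings.

\begin{theorem}\label{T3}
In case (iii) of Theorem~\ref{T2}, as $n\to\infty$,
\[
\KC(n,r,k,1)=(1+o(1))\,k!\,\Big(\frac k{k-1}\Big)^{k\binom{n-k}{r-k+1}}\prod_{i=2}^k i^{\binom ki\binom{n-k}{r-i}}.
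\]
\end{theorem}

As in~\cite{HKL}, we attach each color to a vertex and are led to an optimization problem over the partitions of $k$. To justify this step for linear $r$, we combine an entropy estimate with Harris's correlation inequality and a stability theorem of Frankl, Kupavskii, and Zakharov. The use of correlation to compare several intersecting families with independent stars goes back to Kleitman~\cite{Kl}. We pass from approximate to exact structure through the Kruskal--Katona Theorem, in the spirit of Ellis, Keller, and Lifshitz~\cite{EKL}.

Section~\ref{sec_prem} collects the tools and solves the optimization problem. In Section~\ref{sec_upper} we bound the number of colorings whose color classes are far from stars, and then the number of those whose classes are close to stars. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{sec_ext}. Section~\ref{sec_asy} gives the growth rate of $\KC(n,r,k,1)$ throughout \eqref{range} and proves Theorem~\ref{T3}. Section~\ref{sec_final} discusses the cases that remain open.

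\section{Preliminaries}\label{sec_prem}

Throughout, $k$ exceeds a large absolute constant, and for $0<p<1/2$ we write
\[
q=1-p,\qquad \la=kp,\qquad u=\lceil k^{3/5}\rceil .
\]
On the non-negative integers, $g$ is non-decreasing and its increments are less than $1$. It is not concave, since $g(0)=g(1)$. We therefore also use the concave function $\hat g$ given by $\hat g(x)=x(\log3)/3$ for $0\le x\le3$ and $\hat g(x)=\log x$ for $x\ge3$. On the non-negative integers, $\hat g=g$ except at $1$ and $2$, where $0<\hat g-g<1$.

\subsection{Intersecting families}

A family is \emph{intersecting} if any two of its members, not necessarily distinct, meet. It is \emph{increasing} if it is closed under taking supersets. Let $\F(\bar i)=\{A\in\F:i\notin A\}$. The measure $\mu_p$ is the law of a random subset of a finite ground set that contains each element independently with probability $p$. Harris's inequality~\cite{Ha} states that, under $\mu_p$, a non-decreasing and a non-increasing function have non-positive covariance.

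We use the following form of a theorem of Frankl~\cite{Fr}.

\begin{theorem}[Kupavskii and Zakharov~\cite{KZ}]\label{TKZ}
Let $N>2R$ and $3\le u\le R$. If $\F\subseteq\binom{[N]}R$ is intersecting and $|\F(\bar i)|\ge\binom{N-u-1}{R-u}$ for every $i\in[N]$, then
\[
|\F|\le\binom{N-1}{R-1}+\binom{N-u-1}{R-u}-\binom{N-u-1}{R-1}.
\]
\end{theorem}

\begin{definition}
A family $\F$ is \emph{$p$-centered} if $\mu_p(\F(\bar i))\le p^u$ for some element $i$ of its ground set. Such an $i$ is a \emph{center} of $\F$.
\end{definition}

\begin{lemma}\label{Lbias}
Let $0<p<1/2$ and let $\F$ be intersecting. Then $\mu_p(\F)\le p$. If $\F$ is not $p$-centered, then $\mu_p(\F)\le p(1-q^u)+qp^u$.
\end{lemma}

\begin{proof}
We use the standard passage to the limit. Enlarge the ground set to $N$ elements and let $R=\lfloor pN\rfloor$. The $R$-sets whose trace on the old ground set lies in $\F$ form an intersecting family $\F_N$, and $|\F_N|/\binom NR\to\mu_p(\F)$. The Erd\H{o}s--Ko--Rado bound $|\F_N|\le\binom{N-1}{R-1}$ gives the first assertion.

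The ratio $|\F_N(\bar i)|/\binom NR$ tends to $\mu_p(\F(\bar i))$ for an old element $i$, and to $q\mu_p(\F)$ for a new one. If $\F$ is not $p$-centered, these limits exceed $qp^u=\lim\binom{N-u-1}{R-u}/\binom NR$. So Theorem~\ref{TKZ} applies for large $N$, and its conclusion tends to the second assertion.
\end{proof}

The next lemma is a well-known density form of the Kruskal--Katona Theorem; see Bollob\'as and Thomason~\cite{BT}.

\begin{lemma}\label{LKK}
Let $r,s\ge1$ and $r+s\le N$. If $\mathcal B\subseteq\binom{[N]}r$ has size $\beta\binom Nr>0$, then at least $\beta^{s/(N-r)}\binom Ns$ of the $s$-subsets of $[N]$ are disjoint from some member of $\mathcal B$.
\end{lemma}

\begin{proof}
Write $|\mathcal B|=\binom x{N-r}$ with real $x\in[N-r,N]$. Lov\'asz's form of the Kruskal--Katona Theorem~\cite{Lo}, applied to the complements of the members of $\mathcal B$, gives at least $\binom xs$ such sets. The numbers $(x-i)/(N-i)$ do not increase with $i$. The first $N-r$ of them have product $\beta$, so the first $s$ have product at least $\beta^{s/(N-r)}$.
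\end{proof}

\subsection{An optimization problem}

For a partition $a=(a_1,\ldots,a_c)$ of $k$ into positive integers, let $W_a=\sum_i a_i\xi_i$, where the $\xi_i$ are independent Bernoulli variables with mean $p$. Set
\[
U_p(a)=\E\,g(W_a)\qquad\text{and}\qquad U_p^*=\max_aU_p(a).
\]
As $p\to0$ we have $U_p(a)\sim p\log\prod_ia_i$ whenever this product exceeds $1$, which recovers the problem solved in~\cite{HKL}. We first establish the facts about $\la_1$ and $\la_2$ stated above.

\begin{lemma}\label{Lpsi}
There are $0<\la_1<2<\la_2$ such that, for $\la>0$, the difference $\Psi_3(\la)-\Psi_2(\la)$ has the sign of $\la_1-\la$, and $\Psi_2(\la)-\Psi_1(\la)$ has the sign of $\la_2-\la$. After division by $\la$, both differences have positive limits as $\la\to0$.
\end{lemma}

\begin{proof}
Let $s\in\{1,2\}$. Thinning $\Po(\la/s)$ with probability $s/(s+1)$ gives $\Po(\la/(s+1))$. Hence
\[
e^{\la/s}\big(\Psi_{s+1}(\la)-\Psi_s(\la)\big)=\sum_{m\ge1}d_m\frac{(\la/s)^m}{m!},
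\qquad d_m=\E\,g\Big((s+1)\Bin\big(m,\tfrac s{s+1}\big)\Big)-g(sm).
\]
If $sm\ge3$, Jensen's inequality gives $d_m\le\hat g(sm)-g(sm)=0$. Moreover,
\begin{align*}
s=1:&\quad d_1=\tfrac12\log2,\qquad d_2=0,\qquad d_3=\tfrac18\log\tfrac{3072}{6561}<0;\\
s=2:&\quad d_1=\tfrac13\log\tfrac98,\qquad d_1+\tfrac12d_2=\tfrac19\log\tfrac{3^{10}}{2^{16}}<0 .
\end{align*}
In both cases the series divided by $\la$ decreases strictly from a positive value to $-\infty$. This defines $\la_1$ and $\la_2$, and the last inequality shows that $\la_1<2$. Finally, $\la_2>2$ because
\[
\Psi_1(2)\le\frac{\log3}3(2-2e^{-2})<0.64<e^{-1}\Big(\log2+\frac{\log4}2+\frac{\log6}6+\frac{\log8}{24}\Big)\le\Psi_2(2).\qedhere
\]
\end{proof}

\begin{definition}
A partition of $k$ has \emph{type $1$} if all its parts are $1$. It has \emph{type $2$} if all its parts are $2$, apart from at most one part, which is $1$ or $3$. It has \emph{type $3$} if all its parts are $3$, apart from at most two parts, which are $2$.
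\end{definition}

\begin{lemma}\label{Lopt}
Let $0<p<1/2$ and suppose that $U_p(a)\ge U_p^*-p^2/k^3$.
\begin{itemize}
\item[(a)] The partition $a$ has type $1$, $2$ or $3$.
\item[(b)] Let $k$ be large in terms of $\delta>0$. Then the type is $3$ if $\la\le\la_1-\delta$, it is $2$ if $\la_1+\delta\le\la\le\la_2-\delta$, and it is $1$ if $\la\ge\la_2+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
No modification of $a$ can increase $U_p$ by more than $p^2/k^3$. In each modification below, $Y$ denotes the contribution to $W_a$ of the parts not involved. Replacing two parts $b,c$ by $b',c'$ with the same sum, where zero parts are allowed, changes $U_p$ by
\begin{equation}\label{move}
pq\,\E\big[g(Y+b')+g(Y+c')-g(Y+b)-g(Y+c)\big].
\end{equation}

(a) Split a part $s\ge4$ into $2$ and $s-2$. The bracket in \eqref{move} is $\log\big(1+\frac{2(s-2)}{Y(Y+s)}\big)$ for $Y\ge1$, and $\log\frac{2(s-2)}s$ for $Y=0$. It is non-negative, and it is at least $k^{-2}$ unless $s=4$ and $Y=0$. If $s=4$, there is another part, so $\Prob(Y\ge1)\ge p$. The gain is at least $p^2/(2k^2)$, and so all parts are at most $3$.

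Replacing parts $1,3$ by $2,2$ gives the bracket $\log\frac{(Y+2)^2}{(Y+1)(Y+3)}\ge k^{-2}$. So $1$ and $3$ do not both occur.

It remains to show, for $s\in\{1,2\}$, that $a$ cannot contain both $s+1$ parts equal to $s$ and $s$ parts equal to $s+1$. Suppose that it does. The contributions $Z_P$ and $Z_Q$ of these two blocks have probability generating functions
\[
P(t)=(q+pt^s)^{s+1}\qquad\text{and}\qquad Q(t)=(q+pt^{s+1})^s .
\]
Let $R(t)$ be the generating function of $Y$, and put $h(y)=\E\,g(y+Z_P)-\E\,g(y+Z_Q)$. The blocks have equal sums, so either may be replaced by a copy of the other. The two gains are $G_1=\E\,h(Y+Z_P)$ and $G_2=-\E\,h(Y+Z_Q)$.

From $\log x=\int_0^1(1-t^{x-1})\,dt/\log(1/t)$ we obtain
\[
h(y)=\int_0^1\frac{t^{y-1}(Q(t)-P(t))}{\log(1/t)}\,dt\qquad(y\ge1).
\]
Since $P(0)=qQ(0)$, the value $h(0)$ cancels in $G_1+qG_2$. Therefore
\[
G_1+qG_2=\int_0^1\frac{R(t)\,\big(P(t)-qQ(t)\big)\big(Q(t)-P(t)\big)}{t\log(1/t)}\,dt .
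\]
On $[0,1]$ we have $P\ge(q+pt^s)Q$, so $R\,(P-qQ)\ge pt^sRQ\ge pt^k$. Also,
\[
Q-P=\begin{cases}pq(1-t)^2&\text{if }s=1,\\ pq(1-t)^2\big(q(1+2t)+pt^3(2+t)\big)&\text{if }s=2,\end{cases}
\]
so $Q-P\ge p(1-t)^2/4$. The integrand is thus non-negative. On $[1-2/k,1-1/k]$ we have $t^k\ge1/8$ and $\log(1/t)\le2(1-t)$, so there it is at least $p^2/(64k)$. Hence $\max\{G_1,G_2\}\ge p^2/(128k^2)$, a contradiction.

(b) Suppose first that $\la\ge40$, and split a part $s\in\{2,3\}$ into $1$ and $s-1$. The bracket in \eqref{move} is at least $(Y+1)^{-2}$ for $Y\ge1$, and at least $-1$ for $Y=0$. There are at least $k/3-1$ other parts, so $\Prob(Y=0)\le2e^{-\la/3}$. By Jensen's inequality, the gain is at least
\[
pq\big((\la+1)^{-2}-4e^{-\la/3}\big)\ge\frac{pq}{2(\la+1)^2}\ge\frac p{4k^2}.
\]
So $a$ has type $1$.

Now let $\la\le40$, and let $a'$ be any partition of type $s$, with $m$ parts equal to $s$. Its other parts have sum at most $4$. A Bernoulli variable and a Poisson variable, both with mean $p$, can be coupled so that their expected distance is at most $p^2$. Consequently
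\[
|U_p(a')-\Psi_s(\la)|\le smp^2+|smp-\la|+4p\le48\la/k .
\]
Partitions of all three types exist, so the type $s$ of $a$ satisfies
\[
\Psi_s(\la)/\la\ge\max_{s'}\Psi_{s'}(\la)/\la-97/k .
\]
At $\la=40$ an optimal partition has type $1$, so letting $k\to\infty$ shows that $\la_2\le40$. By Lemma~\ref{Lpsi} and compactness, on the part of $(0,40]$ at distance at least $\delta$ from $\la_1$ and $\la_2$, the function $\Psi_s/\la$ of the asserted type exceeds the other two by a positive constant depending only on $\delta$. This proves (b).
\end{proof}

\section{Upper bounds on the number of Kneser colorings}\label{sec_upper}

We proceed in three steps. We first show, for the measure $\mu_p$, that intersecting families which offer almost as many choices of colors as the best system of stars must all be centered. An entropy estimate then transfers this to colorings. Finally, we count the colorings with centered classes, with an error small enough to detect a single hyperedge.

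For families $\F_1,\ldots,\F_k$ on a common ground set, let $X(A)=|\{j:A\in\F_j\}|$ and
\[
V_p(\F_1,\ldots,\F_k)=\E_{\mu_p}\,g(X).
\]

\begin{theorem}\label{Tcent}
Let $0<p\le(1-k^{-1/2})/2$, and let $\F_1,\ldots,\F_k$ be increasing intersecting families. If one of them is not $p$-centered, then
\[
V_p(\F_1,\ldots,\F_k)\le U_p^*-\frac{p^{u+1}}{4k}.
\]
\end{theorem}

\begin{proof}
To \emph{renew} the color $j$ is to add a new element to the ground set and replace $\F_j$ by the family of all sets containing it. Membership in the other families ignores the new element. Let $Y=X-\mathbf 1_{\F_j}$. For any function $f$, renewing $j$ changes $\E f(X)$ by
\begin{equation}\label{renew}
p\,\E w-\E[\mathbf 1_{\F_j}w],\qquad\text{where }w=f(Y+1)-f(Y).
\end{equation}

\emph{Case 1: $\la\ge k^{1/10}$.} Take $f=\hat g$. Then $w$ is a non-increasing function on the cube and $w\ge1/k$. By Harris's inequality and Lemma~\ref{Lbias}, the change \eqref{renew} is at least $(p-\mu_p(\F_j))/k\ge0$. If $\F_j$ is not $p$-centered, then
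\[
p-\mu_p(\F_j)\ge pq^u\big(1-(p/q)^{u-1}\big)\ge pq^u/2,
\]
because $p/q\le2p\le1-k^{-1/2}$. Renewing all the colors in turn, we get
\[
V_p\le\E\,\hat g(\Bin(k,p))-\frac{pq^u}{2k}\le U_p^*+k^2q^{k-2}-\frac{pq^u}{2k}.
\]
Here $q^{k-u-2}\le e^{-\la/2}\le p/(4k^3)$, as $\la\ge k^{1/10}$ and $p\ge k^{-9/10}$. Thus $V_p\le U_p^*-pq^u/(4k)$, which suffices.

\emph{Case 2: $\la<k^{1/10}$.} Suppose that the conclusion fails, and put $m=\min\{\la,1\}$. A partition into $\lfloor k/3\rfloor$ parts, each at least $3$, shows that $U_p^*\ge1-e^{-\la/4}\ge m/5$. Hence $V_p\ge m/10$.

Take $f=g$, and let $\F_j$ be a family that is not $p$-centered. We have $g(X)\le\log(Y+1)$ and $\E Y\le\la$, while $w\ge1/(Y+1)$ whenever $Y\ge1$. By the Cauchy--Schwarz inequality,
\[
\frac{m^2}{100}\le\big(\E\log(Y+1)\big)^2\le\E w\cdot\E\big[(Y+1)\log^2(Y+1)\big]\le\E w\cdot2\la\log^2k .
\]
Since $m^2/\la\ge\la k^{-1/5}=k^{4/5}p$, this gives $\E w\ge k^{4/5}p/(200\log^2k)$. On the other hand, $w\le1$, and $\mu_p(\F_j)\le2up^2$ by Lemma~\ref{Lbias}. So renewing $j$ increases $V_p$ by at least
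\[
p^2\Big(\frac{k^{4/5}}{200\log^2k}-2u\Big)\ge p^2 .
\]
The inequality $V_p\ge m/10$ persists, and we may repeat this step until all the families are $p$-centered. At that point $V_p>U_p^*+p^2/2$.

Choose a center $i_j$ of each $\F_j$. Then $X(A)\le|\{j:i_j\in A\}|+\sum_j\mathbf 1_{\F_j(\bar i_j)}(A)$, and the first term has the law of $W_a$ for some partition $a$. Hence $V_p\le U_p^*+kp^u<U_p^*+p^2/2$, a contradiction.
\end{proof}

From now on, $k$ and $\eps$ are fixed, $r$ satisfies \eqref{range}, and $n\to\infty$. All asymptotic statements are uniform in $r$ and in the hypergraph. We set
\[
M=\binom nr,\qquad p=\frac rn,\qquad p'=p+n^{-1/3}.
\]
For a Kneser coloring $\Delta$, let $\F_j^\Delta$ be the family of subsets of $[n]$ that contain a hyperedge of color $j$. It is increasing and intersecting. Let $X_\Delta(A)=|\{j:A\in\F_j^\Delta\}|$.

\begin{lemma}\label{Lent}
Every non-empty set $\mathcal C$ of Kneser colorings of an $r$-uniform hypergraph on $[n]$ contains a coloring $\Delta$ with
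\[
\log|\mathcal C|\le M\big(V_{p'}(\F_1^\Delta,\ldots,\F_k^\Delta)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Form a family $\mathcal R$ by taking each $(r+1)$-set independently with probability $n^{-1/2}$. Call an $r$-set $A$ \emph{covered} if it lies in a member of $\mathcal R$, and in that case choose such a member $R(A)$ uniformly at random.

Fix these choices, and let $\Delta$ be uniform in $\mathcal C$. For each $R\in\mathcal R$, reveal the set of colors that occur on hyperedges inside $R$. This information has entropy at most $k|\mathcal R|$. Given it, the color of a covered hyperedge $A$ lies in a known set of size $X_\Delta(R(A))$. By subadditivity of entropy,
\[
\log|\mathcal C|\le k|\mathcal R|+\sum_{A\text{ covered}}\E_\Delta\,g\big(X_\Delta(R(A))\big)+|\{A\text{ not covered}\}|\log k .
\]
Now average over the choices. We have $\E|\mathcal R|=o(M)$, and each $A$ is covered with probability $1-o(1)$. Given that $A$ is covered, $R(A)$ is uniform among its supersets of size $r+1$. Therefore
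\[
\log|\mathcal C|\le M\big(\E_\Delta\E_{|R|=r+1}\,g(X_\Delta(R))+o(1)\big).
\]
The function $g(X_\Delta)$ is bounded and non-decreasing, so its average over the sets of a given size does not decrease with the size. A $\mu_{p'}$-random set has size at least $r+1$ with probability $1-o(1)$. The lemma follows.
\end{proof}

We next describe the colorings that will turn out to dominate.

\begin{definition}\label{Dlist}
For a map $\sigma\colon[k]\to[n]$ and an $r$-set $A$, define the list
\[
L_\sigma(A)=\begin{cases}[k]&\text{if }|\sigma^{-1}(A)|=k-1,\\ \sigma^{-1}(A)&\text{otherwise.}\end{cases}
\]
Let $H_\sigma=\{A\in\binom{[n]}r:|\sigma^{-1}(A)|\ge2\}$ and $\Pi_\sigma=\prod_{A\in H_\sigma}|L_\sigma(A)|$. Let $a_\sigma$ be the partition of $k$ given by the sizes of the non-empty fibers of $\sigma$.

A coloring $\Delta$ \emph{respects} $\sigma$ if $\Delta(A)\in L_\sigma(A)$ for every hyperedge $A$. It is \emph{$\sigma$-close} if, for every $j$, at most $2p^uM$ hyperedges of color $j$ avoid $\sigma(j)$.
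\end{definition}

If $A,B\in H_\sigma$ are disjoint, then $\sigma^{-1}(A)$ and $\sigma^{-1}(B)$ are disjoint, and both have size at most $k-2$. So $A$ and $B$ have disjoint lists. Thus all $\Pi_\sigma$ colorings of $H_\sigma$ that respect $\sigma$ are Kneser colorings.

\begin{lemma}\label{Lcount}
Let $H$ be an $r$-uniform hypergraph on $[n]$, and let $\sigma\colon[k]\to[n]$. For large $n$, the following hold.
\begin{itemize}
\item[(a)] At most $\exp\big(M(U_p(a_\sigma)+p^2/(2k^3))\big)$ Kneser colorings of $H$ are $\sigma$-close.
\item[(b)] At most $e^{-n}\Pi_\sigma$ Kneser colorings of $H$ are $\sigma$-close and do not respect $\sigma$.
\item[(c)] The number of Kneser colorings of $H$ that respect $\sigma$ is at most $2^{-|H_\sigma\setminus H|}\Pi_\sigma$. If $H\not\subseteq H_\sigma$, it is at most $(1-1/k)^{n-2r}\Pi_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=k^{-1/2}$. For $0<\beta\le2kp^u$, the inequality $\log(1/\beta)\le(2/\eta)\beta^{-\eta/2}$ gives
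\begin{equation}\label{small}
\beta^\eta\log\frac{ek}\beta\le3\sqrt k\,\beta^{\eta/2}\le6\sqrt k\,p^{k^{1/10}/2}\le\frac{p^2}{4k^3}.
\end{equation}
The last step holds for all $p\le1/2$ once $k$ is large. Note also that $b=\beta M$ hyperedges can be chosen and colored in at most $\binom Mbk^b\le\exp(M\beta\log(ek/\beta))$ ways.

(a) In a $\sigma$-close coloring, at most $2kp^uM$ hyperedges $A$ satisfy $\sigma(\Delta(A))\notin A$. By \eqref{small}, there are at most $(M+1)\exp(Mp^2/(4k^3))$ ways to choose and color them. The other hyperedges can be colored in at most
\[
\prod_{A}\max\{|\sigma^{-1}(A)|,1\}=\exp\big(M(U_p(a_\sigma)+o(1))\big)
\]
ways.

(b) Call a hyperedge $A$ \emph{irregular} if $\Delta(A)\notin L_\sigma(A)$. Fix the irregular hyperedges and their colors. Their number $b=\beta M$ satisfies $1\le b\le2kp^uM$.

If $A$ is irregular and has color $j$, then $\sigma(j)\notin A$ and $|\sigma^{-1}(A)|\le k-2$. So $\sigma(j')\notin A$ for some $j'\ne j$. By averaging, there are $j\ne j'$ such that at least $b/k^2$ irregular hyperedges have color $j$ and avoid $T=\{\sigma(j),\sigma(j')\}$. Let $t=|T|\in\{1,2\}$. Call an $r$-set \emph{blocked} if it contains $T$ and is disjoint from one of these hyperedges.

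Apply Lemma~\ref{LKK} on $[n]\setminus T$ with $s=r-t$. Since $(r-t)/(n-t-r)\le p/q\le1-\eta$, the number of blocked sets is at least
\[
\Big(\frac\beta{k^2}\Big)^{1-\eta}\binom{n-t}{r-t}\ge\frac{\beta^{1-\eta}p^2M}{2k^2}.
\]
A blocked set $B$ lies in $H_\sigma$ and has $j$ in its list, but it cannot receive color $j$. When we complete the coloring, $B$ therefore contributes a factor of at most $|L_\sigma(B)|-1\le(1-1/k)|L_\sigma(B)|$. This remains true if $B$ is irregular or is not in $H$, for then the factor is $1$. Lists outside $H_\sigma$ have size at most $1$. Using \eqref{small}, we see that the number of colorings with exactly $b$ irregular hyperedges is at most
\[
\Pi_\sigma\exp\Big(M\beta\log\frac{ek}\beta-\frac{M\beta^{1-\eta}p^2}{2k^3}\Big)
\le\Pi_\sigma\exp\Big(-\frac{M\beta^{1-\eta}p^2}{4k^3}\Big)
\le\Pi_\sigma\exp\Big(-\frac{M^\eta p^2}{4k^3}\Big).
\]
As $M$ is exponential in $n$, the sum over $b\le M$ is at most $e^{-n}\Pi_\sigma$.

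(c) The first bound holds because all lists in $H_\sigma$ have size at least $2$. For the second, let $A\in H\setminus H_\sigma$. If $L_\sigma(A)=\emptyset$, no coloring respects $\sigma$. Otherwise $\sigma^{-1}(A)=\{j\}$, and $A$ must have color $j$. Let $c=|\sigma([k])|$. There are $\binom{n-r-c+1}{r-c+1}\ge n-2r$ sets of size $r$ that avoid $A$ and contain $\sigma([k])\setminus\{\sigma(j)\}$. Each of them has the list $[k]$ and cannot receive color $j$.
\end{proof}

\section{Extremal hypergraphs}\label{sec_ext}

Let $\Pi^*=\max_\sigma\Pi_\sigma$. On any set of at most $2k$ vertices, the trace of a uniformly random $r$-set has law $\mu_p$ up to an error of $o(1)$. In particular, each trace occurs for $\Omega(M)$ sets, and
\begin{equation}\label{Pi}
\frac{\log\Pi_\sigma}M=U_p(a_\sigma)+\Prob(W_{a_\sigma}=k-1)\log\frac k{k-1}+o(1).
\end{equation}
It follows that
\begin{equation}\label{lower}
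\KC(n,r,k,1)\ge\Pi^*\ge\exp\big(M(U_p^*-o(1))\big).
\end{equation}

We also need that different systems of lists on one hypergraph share few colorings.

\begin{lemma}\label{Lover}
If $H_\sigma=H_\tau$, and $L_\sigma$ and $L_\tau$ differ on this hypergraph, then at most $e^{-\Omega(M)}\Pi^*$ of its colorings respect both $\sigma$ and $\tau$.
\end{lemma}

\begin{proof}
Both lists depend only on the trace on $\sigma([k])\cup\tau([k])$, so they differ on $\Omega(M)$ hyperedges. Distinct sets $L,L'\subseteq[k]$ satisfy $|L\cap L'|^2\le(1-1/k)|L||L'|$. The number of common colorings is thus at most $e^{-\Omega(M)}\sqrt{\Pi_\sigma\Pi_\tau}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Let $H$ be extremal. We first show that almost all of its Kneser colorings are $\sigma$-close for some $\sigma$.

Suppose that $\F_j^\Delta$ is $p'$-centered with center $i$. As an increasing family on $[n]\setminus\{i\}$, the family $\F_j^\Delta(\bar i)$ has $\mu_{p'}$-measure at most $(p')^u/(1-p')$. Its density among the $r$-sets is at most this measure plus $o(1)$, by the monotonicity used in Lemma~\ref{Lent}. So at most $(p^u+o(1))M\le2p^uM$ hyperedges of color $j$ avoid $i$.

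Let $\mathcal C$ be the set of Kneser colorings of $H$ that are not $\sigma$-close for any $\sigma$. By the preceding paragraph, every $\Delta\in\mathcal C$ has a family $\F_j^\Delta$ that is not $p'$-centered. Since $U_{p'}^*=U_p^*+o(1)$, Lemma~\ref{Lent}, Theorem~\ref{Tcent} and \eqref{lower} yield $|\mathcal C|\le e^{-\Omega(M)}\Pi^*$.

Call $\sigma$ \emph{relevant} if at least $n^{-k-1}\Pi^*$ Kneser colorings of $H$ are $\sigma$-close. There are $n^k$ maps $\sigma$. By Lemma~\ref{Lcount}(b),
\begin{equation}\label{most}
\text{all but }o(\Pi^*)\text{ Kneser colorings of $H$ respect a relevant map.}
\end{equation}
Relevant maps exist, as $\kappa(H,k,1)\ge\Pi^*$. If $\sigma$ is relevant, then Lemma~\ref{Lcount}(a) and \eqref{lower} give
\begin{equation}\label{nearopt}
U_p(a_\sigma)\ge U_p^*-p^2/k^3 .
\end{equation}
Moreover, parts (b) and (c) of that lemma, with $n-2r\ge2k^{-1/2}n$, give
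\[
H\subseteq H_\sigma,\qquad|H_\sigma\setminus H|=O(\log n),\qquad \Pi_\sigma\ge n^{-k-2}\Pi^*.
\]
Two distinct hypergraphs of the form $H_\sigma$ differ in $\Omega(M)$ hyperedges. Hence all relevant maps give the same hypergraph $H_\sigma=H^*$, and $H\subseteq H^*$.

Choose one relevant map for each system of lists on $H^*$ that arises from a relevant map, and let $\Sigma$ be the sum of $\Pi_\sigma$ over the chosen maps. By \eqref{most} and Lemma~\ref{Lcount}(c) on the one hand, and by Lemma~\ref{Lover} on the other,
\begin{equation}\label{compare}
\kappa(H,k,1)\le2^{-|H^*\setminus H|}\Sigma+o(\Pi^*)\qquad\text{and}\qquad\kappa(H^*,k,1)\ge\Sigma-o(\Pi^*).
\end{equation}
The first inequality shows that $\Sigma\ge(1-o(1))\Pi^*$. As $H$ is extremal, we conclude that $H=H^*$.

Finally, let $\sigma$ be relevant. By \eqref{nearopt} and Lemma~\ref{Lopt}(a), the partition $a_\sigma$ has one of the three types.
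\begin{itemize}
\item In type $3$, it has $\lceil k/3\rceil$ parts, all at least $2$. Then $H_\sigma\cong S_{n,r}(\lceil k/3\rceil)$.
\item In type $2$, it has $\lfloor k/2\rfloor$ parts that are at least $2$, and at most one part equal to $1$. Then $H_\sigma\cong S_{n,r}(\lfloor k/2\rfloor)$.
\item In type $1$, the map $\sigma$ is injective. Then $H_\sigma\cong D_{n,r}(k)$.
\end{itemize}
This proves Theorem~\ref{T1}, and Lemma~\ref{Lopt}(b) gives Theorem~\ref{T2}.
\end{proof}

\section{The asymptotic behavior of $\KC(n,r,k,1)$}\label{sec_asy}

The preceding proof also determines the growth rate, including near the two transitions.

\begin{theorem}\label{Trate}
Under the hypotheses of Theorem~\ref{T1}, with $p=r/n$ and $n\to\infty$,
\[
\frac{\log\KC(n,r,k,1)}{\binom nr}=\max_a\Big(U_p(a)+\Prob(W_a=k-1)\log\frac k{k-1}\Big)+o(1),
\]
where $a$ ranges over the at most four partitions of $k$ of type $1$, $2$ or $3$.
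\end{theorem}

\begin{proof}
By \eqref{lower} and \eqref{most}, we have $\Pi^*\le\KC(n,r,k,1)\le(n^k+1)\Pi^*$. A relevant map $\sigma$ satisfies $\Pi_\sigma\ge n^{-k-2}\Pi^*$, and $a_\sigma$ has one of the three types. The result follows from \eqref{Pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2}, we may take $H=D_{n,r}(k)$ in Section~\ref{sec_ext}. This hypergraph contains no full star, so $H_\sigma=H$ holds exactly when $\sigma$ is a permutation of $[k]$. The $k!$ permutations give distinct systems of lists, as one sees from the hyperedges with two vertices in $[k]$. By \eqref{most} and Lemma~\ref{Lover},
\[
\kappa(H,k,1)=(1+o(1))\,k!\,\Pi_{\mathrm{id}}.
\]
There are $\binom ki\binom{n-k}{r-i}$ hyperedges with $i$ vertices in $[k]$. Their lists have size $i$, except that the size is $k$ when $i=k-1$. This gives the formula.
\end{proof}

The proof also describes almost all Kneser colorings of $D_{n,r}(k)$ in this range. Up to a permutation of the colors, color $j$ is used only on the sets that contain $j$ and another vertex of $[k]$, and on the sets that contain $[k]\setminus\{j\}$. These sets form a family of Hilton--Milner type. The sets with a single vertex in $[k]$ would offer no choice of color, and omitting them frees one more color on the sets with $k-1$ vertices in $[k]$.

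\section{Open problems and concluding remarks}\label{sec_final}

Our results require $\ell=1$ and large $k$, and we have not tried to optimize $k_0$. Three questions remain.

First, Theorem~\ref{T1} leaves out the ratios $r/n$ within $k^{-1/2}$ of $1/2$. Some restriction of this kind is necessary in Theorem~\ref{Trate}. Suppose that $0<n-2r=o(\sqrt n)$, and take two disjoint vertex sets of the same odd size $n/2-O(1)$. All but $o(M)$ of the $r$-sets contain a majority of exactly one of them. Dividing the colors between the two majority families gives
\[
\log\KC(n,r,k,1)\ge\big(\tfrac12\log(\lfloor k/2\rfloor\lceil k/2\rceil)-o(1)\big)M .
\]
For large $k$, this rate exceeds the value $\log(k/2)-\Theta(1/k)$ of the formula in Theorem~\ref{Trate} at $p=1/2$. We expect this behavior to be confined to $r=(1/2-o(1))n$.

\begin{conjecture}
There is an absolute constant $k_0$ for which Theorem~\ref{T1} holds with \eqref{range} replaced by $\eps n\le r\le(1/2-\eps)n$.
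\end{conjecture}

Second, our argument does not treat a small number $k\ge5$ of colors when $r/n$ is not small. It would be interesting to know whether the extremal hypergraph always has the form $H_\sigma$ for a fixed ratio $r/n<1/2$.

Third, one may ask for the analogue of Theorem~\ref{T2} when $\ell\ge2$. Lemma~\ref{Lent} holds in that setting with the same proof. However, the centers are then $\ell$-sets that may overlap, and for larger $r/n$ the stars give way to the extremal families of Ahlswede and Khachatrian~\cite{AK}. Both features lead to an optimization problem that Lemma~\ref{Lopt} does not cover.

\end{document}
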